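\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[capitalize]{cleveref}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\crefname{claim}{Claim}{Claims}

\begin{document}
\allowdisplaybreaks
\title{An $11/6$ Guarantee for Speed-Robust Scheduling via Greedy Bagging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study speed-robust scheduling, where jobs must be grouped into $m$ bags before the speeds of $m$ machines are revealed. For jobs of arbitrary sizes, the best known algorithm is within a factor $2-1/m$ of the optimal makespan [Eberle et al., IPCO'21], and it has been open whether any constant below $2$ is possible. We answer this question with a polynomial-time algorithm whose factor is $11/6$ ($\approx 1.83$) for every $m$. Our approach treats the bags as an approximate coupling of all possible load vectors, and adapts an averaging bound for greedy minimum entropy coupling in [Compton, ISIT'22] to states built from indivisible jobs. We also show that with $b$ bags the factor is at least $1+\Omega((m/b)^2)$, whereas for infinitesimal jobs it approaches $1$ exponentially in $b/m$.
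\end{abstract}

\section{Introduction}
In speed-robust scheduling, $n$ jobs of known sizes must be partitioned into at most $m$ \emph{bags}. Only then are the speeds of $m$ machines revealed, and each bag is sent whole to one machine. A bagging is \emph{$\rho$-robust} if, for all speeds, the best assignment of the bags has makespan at most $\rho$ times that of the best assignment of the individual jobs. This models work that must be packaged before the available hardware is known.

Stein and Zhong \cite{sz} introduced the case of speeds in $\{0,1\}$ and achieved the factor $5/3+\varepsilon$. Eberle et al.\ \cite{eberle} introduced general speeds. They showed that for infinitesimal jobs the optimal factor tends to $e/(e-1)$ as $m$ grows, and they achieved $1.8$ for equal jobs and $2-1/m$ for arbitrary jobs. Mina\v{r}\'{\i}k and Sgall \cite{ms} achieved $1.6$ for equal jobs, and a factor below $2$ when all jobs are small compared to the average load. Other works add predictions \cite{bosw} or change the objective \cite{bmw}. For the original problem with arbitrary jobs, \cite{eberle,ms} leave open whether there is a $(2-\varepsilon)$-robust algorithm with $\varepsilon>0$ independent of $m$. To our knowledge, $2-1/m$ has remained the best bound.

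\emph{Our Contributions: }
We resolve this question with an $11/6$-robust algorithm, which improves on $2-1/m$ for all $m\ge7$. In \cref{sec:char}, we give two conditions under which bags can be placed for all speeds. In \cref{sec:crowded}, we solve a special class of instances with the second condition alone. In \cref{sec:main}, we solve all other instances by greedily growing one bag at a time. Much as in Compton's analysis of greedy coupling \cite{compton}, we compare the prefix sums of the output to those of a geometric sequence. The new obstacle is that a bag may miss its ideal size by nearly a whole job. We overcome this by ordering bags by size rather than by creation time, so that an undersized bag leaves room for larger ones. The prefix sums then catch up with the geometric sequence at regular intervals. We end with a lower bound for the case of extra bags. The exact optimal factor, now between $e/(e-1)$ and $11/6$, remains open.

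\begin{table}[htbp]
\caption{Best-Known Robustness Factor Valid for All $m$}
\centering
\begin{tabular}{|c|c|c|}
\hline
\textbf{Jobs} & \textbf{\textit{Prior}} & \textbf{\textit{Now}}\\
\hline
Infinitesimal & $e/(e-1)\approx1.58$ \cite{eberle} & same (optimal)\\
\hline
Equal & $1.6$ \cite{ms} & same\\
\hline
Arbitrary & $2$ \cite{eberle} & $\pmb{11/6\approx1.83}$\\
\hline
\end{tabular}
\end{table}

\section{Background}
\emph{Notation:}
From here on, $\rho=11/6$ and $a=\rho-1=5/6$. The job sizes are $p_1\ge\dots\ge p_n>0$, and $p_j=0$ for $j>n$. We assume $n>m$, since otherwise each job gets its own bag. As $L$ increases, $\sum_j\min(p_j/L,1)$ falls continuously from $n$ towards $0$. We may therefore rescale the jobs so that the \emph{weights} $w_j=\min(p_j,1)$ sum to $m$. The size and the weight of a bag are the sums over its jobs.

Jobs $1,\dots,m$ are \emph{leaders} and the others are \emph{followers}. Since $n>m$, we have $p_m<1$, so the weight of a follower equals its size. $F$ denotes the total size of the followers. A leader is \emph{big} if its size exceeds $a$, and \emph{small} otherwise. A big leader is \emph{huge} if its size exceeds $1$, and a bag is huge if it contains such a leader. Each of our bags will contain exactly one leader.

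\emph{Baggings as Couplings: }
Let $S$ be the set of load vectors $(\ell_1,\dots,\ell_m)$ of all assignments of jobs to machines. A family of disjoint bags is \emph{placeable} if, for every $\ell\in S$, it can be assigned so that machine $i$ receives size at most its \emph{capacity} $\rho\ell_i$. A placeable bagging of all jobs is $\rho$-robust, because we may take $\ell$ from an optimal schedule for the revealed speeds. With $1$ in place of $\rho$, the normalized bag sizes would be a coupling of $S$: one distribution whose states can be merged into each member of $S$.

\emph{Greedy Coupling: }
The greedy coupling of \cite{kocaoglu} repeatedly removes the largest mass that fits into a single state of every distribution. Compton \cite[Thm.~1]{compton} showed that its states satisfy
\begin{equation}\label{eq:compton}
\mathcal G(i)\ge\max_j\frac{\sum_{k\le j}\mathcal M(k)-\sum_{k<i}\mathcal G(k)}{j},
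\end{equation}
where $\mathcal M$ is the greatest lower bound of the distributions under majorization. He used \eqref{eq:compton} to compare prefix sums of $\mathcal G$ with those of a geometrically split distribution, and summed the comparisons to bound entropy. Our analysis has a similar shape, with the number of states in place of entropy. For the set of all distributions on $m$ states, $\mathcal G(i)=\frac1m(1-\frac1m)^{i-1}$ \cite{compton}. Up to scale, the first $m$ of these states are the bags used earlier in \cite{eberle} for infinitesimal jobs.

\section{Conditions for Placing Bags}\label{sec:char}
Our first condition is the case $j=m$ of \eqref{eq:compton}, adapted to weights. The same averaging step appears in \cite{eberle,ms}.

\begin{theorem}\label{thm:greedy}
Fix $\ell\in S$. After bags of total weight $W$ have been assigned, some machine has remaining capacity at least $\rho-W/m$.
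\end{theorem}
\begin{proof}
Let $X=\sum_j(p_j-w_j)\ge0$. The capacities sum to $\rho(m+X)$ and the assigned bags have size at most $W+X$. So the $m$ remaining capacities sum to at least $\rho m-W$.
\end{proof}

This condition alone cannot give a constant below $2$: with $m+1$ equal jobs, some bag has size at least $2m/(m+1)$. We must also use that two jobs share a machine in every schedule. Our second condition is a version, for unequal jobs, of the pigeonhole argument with ``coins'' in \cite{ms}.

\begin{theorem}\label{thm:pair}
Fix integers $h,r\ge0$. A family is placeable if its bags can be matched to distinct entries of the following list of \emph{allowances}, with each bag no larger than its allowance:
\begin{itemize}
\item $\rho p_j$ for $1\le j\le h$,
\item $2\rho p_{m+h+2i-1}$ for $1\le i\le r$,
\item $\rho p_j$ for $j>h+2r$.
\end{itemize}
\end{theorem}
\begin{proof}
Fix an assignment of the jobs, placing those of size zero arbitrarily. Job $j$ contributes $\rho p_j$ to the capacity of its machine. Jobs $1,\dots,h$ provide the first group of allowances.

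For $i=1,\dots,r$ in turn, consider jobs $h+1,\dots,m+h+2i-1$. Exactly $m+1$ of them are not yet paired, so two of these share a machine. We pair them, and they provide the $i$-th allowance of the second group.

Finally, the $k$-th unpaired job after job $h$ has index at most $h+2r+k$, so it provides $\rho p_{h+2r+k}$.
\end{proof}

\section{Robust Bagging of Crowded Instances}\label{sec:crowded}
We first consider instances that resemble $m+1$ equal jobs.

\begin{definition}
An instance is \emph{crowded} if $F\le m/4$ and some big leader $j$ has $p_{m+j}>ap_j$.
\end{definition}

\begin{theorem}\label{thm:crowded}
Every crowded instance has a placeable bagging with $m$ bags.
\end{theorem}
\begin{proof}
Let $h+1$ be the least such $j$, and let $v=p_{h+1}>a$. Then $p_{m+j}\le ap_j$ for $j\le h$, and
\begin{equation}\label{eq:window}
av<p_k\le v\qquad\text{for }h<k\le m+h+1.
\end{equation}
Let $r\ge1$ be the largest integer with $p_{m+h+2r-1}>3v/5$. The first $h+2r-1$ followers each exceed $3v/5>1/2$. Hence $1\le h+2r-1<m/2$, and so $h+2r\le m$. We open three groups of bags:
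\begin{itemize}
\item for $j\le h$, the bag $\{j,m+j\}$ with allowance $\rho p_j$;
\item for $i\le r$, the bag $\{h+i,\ m+h+2i-1,\ m+h+2i\}$ with allowance $2\rho p_{m+h+2i-1}$;
\item for $h+r<j\le m$, the bag $\{j\}$ with allowance $\rho p_{j+r}$.
\end{itemize}
The first group is within its allowances by the choice of $h$. For the second, $f=p_{m+h+2i-1}>3v/5$ gives $v+2f<2\rho f$. For the third, $j+r\le m+h+2r-1$ gives $\rho p_{j+r}>\rho\cdot3v/5>v$.

The remaining followers have size at most $3v/5$. We insert them, largest first, into any bag whose allowance has enough room. By \cref{thm:pair}, it suffices to show that this never fails.

\begin{claim}\label{cl:room}
At least $m-h-3r+1$ bags of the third group start with room greater than $3v/5$.
\end{claim}
\begin{proof}
Consider the $m-h-2r+1$ indices with $h+r<j\le m+1-r$, and let $d_j=p_j-p_{j+r}$. By \eqref{eq:window}, the room of bag $j$ is $ap_{j+r}-d_j>\frac{25}{36}v-d_j$. This exceeds $3v/5$ if $d_j\le v/12$. Within each residue class modulo $r$, the $d_j$ telescope to less than $v/6$, again by \eqref{eq:window}. So each class has at most one index with $d_j>v/12$.
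\end{proof}

Suppose a follower of size $q$ is the first that fits nowhere. Each bag of \cref{cl:room} has then received more than $3v/5-q\ge0$. It has thus received an earlier follower, so it has also received at least $q$. Averaging the two bounds, it has received more than $3v/10$. Therefore
\begin{align}
F&>(h+2r-1)\frac{3v}{5}+(m-h-3r+1)\frac{3v}{10}\\
&=(m+h+r-1)\frac{3v}{10}>\frac m4.\label{eq:crowdend}
\end{align}
\eqref{eq:crowdend} uses $r\ge1$ and $v>5/6$. This contradicts $F\le m/4$.
\end{proof}

\section{Every Instance has an $11/6$-Robust Bagging}\label{sec:main}
We are ready for the main theorem:

\begin{theorem}\label{thm:main}
For every $m$ and all job sizes, an $11/6$-robust bagging with at most $m$ bags can be computed with $O(n\log n+nm^2)$ arithmetic operations.
\end{theorem}
\begin{proof}
By \cref{thm:crowded}, we may assume that the instance is not crowded. Some of our bags will be given allowances. We call a bag \emph{reserved} if it has an allowance and is no larger than it. The other bags will rely on \cref{thm:greedy}.

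\begin{definition}
List a family with the huge bags first, followed by the others in non-increasing order of size (older first on ties). A bag \emph{fits} if its size is at most $\rho-W/m$, where $W$ is the weight of the bags before it. The family is \emph{safe} if every bag from the first unreserved bag onward fits.
\end{definition}

\cref{alg:bag} builds the bags. There, $f$ always denotes the size of the largest currently unassigned follower, or $0$ if none remains. To \emph{top up} a bag, we offer it every unassigned follower, largest first, and accept each one that leaves the family safe. Each offer takes $O(m)$ operations, which gives the running time.

\begin{algorithm}[ht]
\small
\caption{Greedy Bagging}\label{alg:bag}
\begin{algorithmic}[1]
\Statex \textbf{Step 1: anchored bags}
\For{each big leader $j=1,2,\dots$}
\State \textbf{if} $f>ap_j$ \textbf{then} \emph{stall}: go to Step 2.
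\State Open the bag $\{j\}$ with allowance $\rho p_j$.
\State Add followers, largest first, stopping when none remains or the next would exceed the allowance.
\EndFor
\Statex \textbf{Step 2: paired bags}
\While{an unassigned leader $j$ has $a-f<p_j\le2af$}
\State Open a bag for the largest such leader, with allowance $2\rho f$.
\State Add the two largest unassigned followers (or the only one).
\EndWhile
\Statex \textbf{Step 3: greedy bags}
\State Top up the last paired bag, if there is one.
\For{each unassigned leader $j$, largest first}
\State Open the bag $\{j\}$ with no allowance, and top it up.
\EndFor
\end{algorithmic}
\end{algorithm}

We show that the $m$ bags are placeable, and then that they contain every job.

\begin{lemma}\label{lem:place}
The output of \cref{alg:bag} is placeable.
\end{lemma}
\begin{proof}
Unless Step 1 stalls, all big leaders are anchored. For the other case we need:

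\begin{claim}\label{cl:stall}
If Step 1 stalls, then all huge leaders are anchored, and the small leaders left for Step 3 have total size above $m/6$.
\end{claim}
\begin{proof}
Suppose it stalls at $j$. Each earlier bag took at least one follower, so $p_{m+j}\ge f>ap_j$. As the instance is not crowded, $F>m/4$. Every leader has size at least $f>ap_j>a^2$. If $p_j>1$, then every leader has weight above $a$, so $F<m/6$, which is impossible. This proves the first part.

Let $\sigma$ be the total size of the small leaders. There are at most $\sigma/a^2$ of them, so
\begin{equation}
m-F\ge\sigma+a\left(m-\sigma/a^2\right)=am-\sigma/5.
\end{equation}
Hence $\sigma\ge5F-5m/6$.

The first paired bag takes the big leader $j$, since $a<p_j<f/a\le2af$. The leader of any later paired bag has size at most $2af\le a(f+f^-)$, where $f$ is the size of its first follower and $f^-$ is that of the previous paired bag's second follower. No follower is counted twice here, so Step 2 uses small leaders of total size at most $aF$. At least $\frac{25}{6}F-\frac56m>\frac{5}{24}m$ remains.
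\end{proof}

After Step 2 all bags are reserved, since a paired bag has size at most $2af+2f=2\rho f$. So the family is safe. We now make an observation about Step 3:

\smallskip
\noindent$(*)$ If opening or enlarging a bag $B$ makes a safe family unsafe, then $B$ or a bag after $B$ in the new list does not fit.
\smallskip

\noindent This holds because the bags before $B$ keep the same predecessors. Note that $B$ is not huge, so no bag after it is larger.

A bag of size at most $a$ always fits, since $W\le m$. By $(*)$, opening a bag for a small leader preserves safety. When Step 3 opens a bag for a big leader, \cref{cl:stall} shows that its size is at most $1$ and that $W\le5m/6$ for every bag. All bags of size at most $1$ then fit, so safety is again preserved. Topping up preserves it by definition. Hence the output is safe.

Let there be $h$ anchored bags and $r$ paired bags. When the $i$-th paired bag is opened, at least the $h+2(i-1)$ largest followers are assigned. Its allowance is thus at most $2\rho p_{m+h+2i-1}$. So \cref{thm:pair} places the bags that precede the first unreserved bag. \cref{thm:greedy} then places the others in list order.
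\end{proof}

\begin{lemma}\label{lem:all}
\cref{alg:bag} assigns every follower.
\end{lemma}
\begin{proof}
Suppose that a follower of size $q_0>0$ is left over. The bags then have total weight at most $m-q_0$, so their least weight $s$ is below $1$. Define
\begin{equation}
q=\max(q_0,5/16),\qquad\beta=a+q>1.
\end{equation}

\begin{claim}\label{cl:sizes}
Every bag that is not topped up has weight at least $\beta$, and every huge bag has weight at least $1+q$. Moreover, $s\ge5q_0/3$ and $q\le1/2$.
\end{claim}
\begin{proof}
Every follower taken in Steps 1 and 2 has size at least $q_0$. Each anchored bag takes at least one, and each paired bag takes two. All these bags thus have weight at least $\max(2q_0,a+q_0)$.

The followers in the anchored bag of leader $j$ total more than $ap_j/2>5/16$, since the next follower was no larger than this total and did not fit. This proves the bounds for anchored bags, which include all huge bags. The condition of Step 2 forces $f>a/(1+2a)=5/16$. So in every paired bag except the last, the second follower exceeds $5/16$ and the other two jobs together exceed $a$. This proves the first sentence.

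Now let $f\ge q_0$ take its value at the end of Step 2. A leader of size $p$ left for Step 3 satisfies one of two conditions. Either $p>2af\ge5q_0/3$, or $p+f\le a$. In the second case, by $(*)$, its bag accepts the first follower offered and reaches size at least $2q_0$. Hence $s\ge5q_0/3$.

If any leader is left for Step 3, then a small one is, by \cref{cl:stall}. For this leader, either condition gives $q_0\le1/2$. If none is left, then $a+q_0\le s<1$, which also gives $q_0\le1/2$.
\end{proof}

Let $U(t)$ be the total size of the non-huge bags of size less than $t$, divided by $m$. This function is non-decreasing and left-continuous.

\begin{definition}
A level $t$ is \emph{tight} if $U(t)\le t-a$.
\end{definition}

In the geometric sequence that meets \cref{thm:greedy} with equality, the bags before one of size $t$ have weight $m(\rho-t)$, which leaves $m(t-a)$. So at a tight level, our bags have caught up with this sequence. Every tight level is at least $a$. Our key step is that tight levels are never far apart:

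\begin{claim}\label{cl:dense}
For every $x\in[s,\beta)$, there is a tight level in $(x,x+q]$.
\end{claim}
\begin{proof}
By \cref{cl:sizes}, some topped-up bag has final size $s\le x$. Let $B$ be the first topped-up bag with final size at most $x$. Call the other bags that exist while $B$ is topped up \emph{old}. They do not change afterwards, and their sizes exceed $x$.

$B$ refused the leftover follower when it had some size $x'\le x$. Let $B^+$ be the bag of size $x'+q_0\le x+q$ that would have resulted. By $(*)$, a bag $C$ equal to or after $B^+$ did not fit. Its size $t$ is at most $x+q$, and the bags before it had weight above $m(\rho-t)$.

Let $\mathcal A$ be the set of old bags in that list up to and including the position of $C$. If $C=B^+$, then $\mathcal A$ is exactly the set of bags before $C$. Otherwise, $\mathcal A$ is obtained from that set by replacing $B^+$ with $C$, whose weight exceeds $x\ge x'$. In both cases $\mathcal A$ has weight above $m(\rho-t)-q_0$.

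Let $t'$ be the minimum of $x+q$ and the sizes of the non-huge bags in $\mathcal A$. Then $t'>x$ and $t'\ge t$. No bag of $\mathcal A$ counts towards $U(t')$, so
\begin{align}
mU(t')&\le(m-q_0)-\big(m(\rho-t)-q_0\big)\\
&=m(t-a)\le m(t'-a).
\end{align}
Thus $t'$ is tight.
\end{proof}

We now select three tight levels $t\le y\le z$.
\begin{itemize}
\item If $s<a$, take a tight $t\in(s,s+q]$ from \cref{cl:dense}. If $s\ge a$, take $t=s$, which is tight because $U(s)=0$. In both cases $a\le t\le\beta$ and $s\le t\le s+q$.
\item Let $y$ be the largest tight level in $[t,\beta]$. It exists by left-continuity.
\item If $y=\beta$, take $z=\beta$. Otherwise take a tight $z\in(y,y+q]$ from \cref{cl:dense}. By the choice of $y$, we have $\beta\le z\le y+q$.
\end{itemize}
We also record that
\begin{equation}\label{eq:s}
s\ge s_0:=\max(t-q,\ 5q/3).
\end{equation}
The second bound is \cref{cl:sizes} when $q=q_0$. When $q=5/16$, it follows from $s\ge t-q\ge a-q=5q/3$.

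Define $\psi(x)=(\rho-x)/\min(x,1+q)$ for $x>0$. It is convex on each side of $1+q$, where its slope rises from $-\rho/(1+q)^2$ to $-1/(1+q)$. So $\psi$ is convex. Counting the bags now gives:

\begin{claim}\label{cl:count}
$\max(N_1,N_2)>1$, where
\begin{align}
N_1&=\frac{t-a}{s_0}+\frac{\beta-t}{t}+\psi(\beta),\\
N_2&=\frac{t-a}{s_0}+\frac qt+\psi(t+q).
\end{align}
\end{claim}
\begin{proof}
Let $\bar U(x)$ be the total weight of all bags of weight less than $x$, divided by $m$. Then $\bar U<1$ everywhere, and $\bar U(x)=U(x)$ for $x\le1+q$ by \cref{cl:sizes}. So $\bar U$ is zero up to $s$, at most $t-a$ up to $t$, at most $y-a$ up to $y$, and at most $z-a$ up to $\min(z,1+q)$. Therefore
\begin{align}
1&=\int_0^\infty\frac{\bar U(x)}{x^2}\,dx\label{eq:int}\\
&<\frac{t-a}{s_0}+\frac{y-t}{t}+\frac{z-y}{y}+\psi(z).\label{eq:steps}
\end{align}
\eqref{eq:int} holds because each of the $m$ bags, of weight $w$, contributes $\frac wm\int_w^\infty x^{-2}dx=\frac1m$. \eqref{eq:steps} integrates the step function just described, whose last step has height $1-(z-a)=\rho-z$, and uses \eqref{eq:s}.

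The right side of \eqref{eq:steps} is convex in $z$, so it is largest at $z=\beta$ or $z=y+q$. At $z=\beta$ it is at most $N_1$, since $y\ge t$. At $z=y+q$ it is convex in $y$, so it is largest at $y=t$ or $y=\beta$. The first choice gives $N_2$. The second gives at most $N_1$, because $\beta+q\le\rho$ implies $q/\beta+\psi(\beta+q)\le\psi(\beta)$.
\end{proof}

It remains to contradict this by a calculation:

\begin{claim}\label{cl:calc}
If $\frac5{16}\le q\le\frac12$ and $a\le t\le a+q$, then $N_1<1$ and $N_2<1$.
\end{claim}
\begin{proof}
We use two facts. First, $\varphi(x)=x/a+\rho/x-2$ is convex and equals $\frac{39}{40}$ at both $\frac{55}{48}$ and $\frac43$. So $\varphi(a+q)<1$ throughout our range of $q$. Second, for positive $\alpha,\gamma,c,d$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
\frac{\alpha}{c+d}-\frac{\gamma}{c}\le\frac{(\sqrt\alpha-\sqrt\gamma)^2}{d}.
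\end{equation}

For $t\in[a,8q/3]$ we have $s_0=5q/3$, and both $N_1$ and $N_2$ are convex in $t$. At $t=a$ both equal $\varphi(a+q)$. We may therefore assume $t\ge8q/3$, so that $s_0=t-q$. Fix $t\le\frac43$. Then $q$ ranges from $\max(\frac5{16},t-a)$ to $\frac{3t}8$.

\emph{Bounding $N_1$.} The function
\begin{equation}
N_1=\frac{t-a}{t-q}+\frac{a+q}{t}+\frac{\rho}{a+q}-2
\end{equation}
is convex in $q$, so we check the possible endpoints. At $q=t-a$ it equals $\varphi(a+q)$. At $q=\frac5{16}$, \eqref{eq:cs} gives
\begin{align}
N_1&=\frac35+\frac{55/48}{t}-\frac{25/48}{t-5/16}\\
&\le\frac35+\frac{(\sqrt{55}-5)^2}{15}<0.990.
\end{align}
At $q=\frac{3t}8$, \eqref{eq:cs} gives
\begin{align}
N_1&=\frac{11/6}{q+a}-\frac{3/16}{q}-\frac1{40}\\
&\le\frac65\left(\sqrt{\tfrac{11}6}-\sqrt{\tfrac3{16}}\right)^2-\frac1{40}<0.993.
\end{align}

\emph{Bounding $N_2$.} If $t\le1$, then
\begin{equation}
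N_2-N_1=(t-a)\left(\frac1t-\frac{\rho}{(t+q)(a+q)}\right)\le0,
\end{equation}
because $(1+q/t)(a+q)\le\frac{11}8\cdot\frac{29}{24}<\rho$. If $t>1$, then
\begin{equation}
N_2=\frac{t-a}{t-q}+\frac qt+\frac{17/6-t}{1+q}-1.
\end{equation}
This is increasing in $q$, since
\begin{align}
t\,\frac{\partial N_2}{\partial q}&=\frac{t(t-a)}{(t-q)^2}+1-\frac{t(17/6-t)}{(1+q)^2}\\
&\ge\frac16+1-\left(\frac{17}{12}\cdot\frac{16}{21}\right)^2>0.\label{eq:deriv}
\end{align}
\eqref{eq:deriv} uses $(t-a)/t\ge\frac16$, $t(\frac{17}6-t)\le(\frac{17}{12})^2$ and $1+q\ge\frac{21}{16}$. Finally, at $q=\frac{3t}8$ we have
\begin{equation}
N_2=\frac{39}{40}+\frac{8(\frac43-t)(t-1)}{t(8+3t)}\le\frac{39}{40}+\frac{8}{36\cdot11}<1.
\end{equation}
\end{proof}

\cref{cl:calc} contradicts \cref{cl:count}, so no follower is left over.
\end{proof}

By \cref{lem:place,lem:all}, the output is a placeable bagging of all jobs, and so it is $11/6$-robust.
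\end{proof}

Once the speeds are revealed, the approximation scheme of \cite{hs} for machines with speeds assigns the bags within a factor $1+\varepsilon$ of their best assignment. Both stages thus run in polynomial time with factor $11/6+\varepsilon$, for any fixed $\varepsilon>0$.

One may ask whether indivisible jobs can always match the geometric sequence. With $b$ bags, its first $b$ states give infinitesimal jobs the factor $1/(1-(1-1/m)^b)\le1/(1-e^{-b/m})$ \cite{eberle,ms}. For large $b/m$, arbitrary jobs cannot match this:

\begin{theorem}
Let $b\ge m\ge2$ and $k=\lceil2b/(m-1)\rceil$. There is an instance on which every bagging with at most $b$ bags has robustness factor at least $1+1/(4k^2)$.
\end{theorem}
\begin{proof}
Take $m-1$ jobs of each size $k+1,\dots,2k$. For some size $g$, at most $b/k\le(m-1)/2$ bags consist of a single job of size $g$. Give $m-1$ machines speed $g$. Give the last machine speed $R\le2k^2(m-1)$, where $R$ is the total size of the jobs whose size is not $g$. The optimal makespan is $1$.

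If one of the first $m-1$ machines receives load at least $g+1$, the makespan is at least $1+1/(2k)$. Otherwise each of them receives at most one job, so at least $(m-1)/2$ of them have load at most $g-1$. The last machine then has load at least $R+(m-1)/2\ge R\,(1+1/(4k^2))$.
\end{proof}

\end{document}
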